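\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\D}{\mathcal D}
\newcommand{\Po}{\mathcal P}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Surj}{\mathrm{Surj}}
\newcommand{\Br}{\mathrm{Bar}}
\newcommand{\TE}{\widehat{\mathrm{Ext}}}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{The little discs operad is cyclic at some primes and not at others}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be odd and let $p$ be a prime not dividing $(n+1)/2$. The mod $p$
chains on the operad of unframed little $n$-discs are shown to be equivalent
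to a cyclic operad if and only if $(n+1)/2$ divides $p-1$. Although the
homology operad is cyclic for every odd $n$, the integral chain operad is
cyclic only for $n=1$ and $n=3$.
\end{abstract}

\maketitle

\section{Statements and proofs}

Getzler and Kapranov \cite{GK} introduced cyclic operads as the operads whose
algebras have a theory of invariant inner products and cyclic homology. They
matter for spaces of long knots because they give rise to actions of the framed
little $2$-discs \cite{Sal}. With that application in mind, Budney \cite{Bud}
built a cyclic model for the framed little $n$-discs out of conformal balls in
$S^n$. An action on framed long knots has since been obtained by Salvatore and
Turchin \cite{ST} using smoothing theory. For the unframed operad $\D_n$ the
known obstruction is homological: the rational homology of $\D_n$ is not cyclic
when $n$ is even \cite[Proposition 3.18]{GK}. When $n\geq 3$ is odd the homology
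is a Poisson operad, which is cyclic. Formality \cite{Kon,LV} then settles the
question for real chains, but it gives no information in positive
characteristic.

Call $\D_n$ \emph{cyclic over $k$} if its operad of singular chains
$C_*(\D_n;k)$ is joined to a cyclic dg operad by a zigzag of quasi-isomorphisms
of operads. Let $k$ be a field of characteristic $p>0$ and put $d=(n+1)/2$. In
Theorem \ref{exists} a cyclic model is constructed when $n$ is odd and $d$
divides $p-1$. In Theorem \ref{main} it is shown that, if a cyclic model exists,
then $n$ is odd and the part of $d$ prime to $p$ divides $p-1$. So for $n$ odd
and $p\nmid d$,
\[
\D_n \text{ is cyclic over } k \iff p\equiv 1 \pmod d .
\]
For example, $\D_5$ is cyclic in characteristics $7$ and $13$, and is not cyclic
in characteristics $2$, $5$ and $11$. The finitely many primes dividing $d$ are
only partly decided here.

The congruence is the one under which Sullivan \cite{Sul} made the $p$-complete
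$n$-sphere into a loop space, and the construction combines his argument with
Budney's formulas. For $n=3$ it rests on the homeomorphism
$\Conf_r(\R^3)\cong\Conf_{r+1}(\mathrm{SU}_2)/\mathrm{SU}_2$, which was used in
\cite{MPY,ER} to extend the symmetric group action. The obstruction is the
harder part. A cyclic dg operad need not have a diagonal, so one cannot simply
take Steenrod operations. Their place is taken by Carlson's cyclic shifted
subgroups \cite{Car} of $\Z/p\times\Z/p$. We also borrow the view of a cyclic
operad as a right module over itself \cite{Wil,Ste}, the description of
infinitesimal bimodules by discs in $S^n$ \cite{AT}, and the contractibility of
the Ran space \cite{BD}.

Our reference for operads is \cite{MSS}. Operads have no operations of arity
zero. Throughout $n\geq2$, since $\D_1$ is equivalent to the associative operad,
which is cyclic. Identify $S^n\subset\R^{n+1}$ with $\R^n\cup\{\infty\}$ by
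stereographic projection, so that the unit disc $D$ is a hemisphere. Let $G$ be
the group of orientation-preserving conformal diffeomorphisms of $S^n$. Let
$\Aff\subset G$ be the contractible subgroup of maps $x\mapsto\lambda x+v$ with
$\lambda>0$, so that $\D_n(r)\subset\Aff^r$.

Let $\Gamma$ be a topological group and $\iota\in\Gamma$ an element with
$\iota^2=1$. The spaces $\Gamma^r$ form a cyclic operad, with
\begin{align*}
\gamma\circ_i\delta&=(\gamma_1,\dots,\gamma_{i-1},\gamma_i\delta_1,\dots,
\gamma_i\delta_s,\gamma_{i+1},\dots,\gamma_r),\\
(\gamma.\sigma)_i&=\iota\,\gamma_{\sigma(0)}^{-1}\gamma_{\sigma(i)},
\end{align*}
where $\sigma$ permutes $\{0,\dots,r\}$ and $\gamma_0=\iota$. The verification
in \cite[Theorem 1.2]{Bud} applies, as it uses only the relation $\iota^2=1$.

\begin{prop}\label{model}
Let $n$ be odd, let $\rho:H\to\SO_{n+1}$ be a homomorphism of topological
groups, and let $\iota\in H$ satisfy $\iota^2=1$ and $\rho(\iota)=-I$. Let $W$
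be the homotopy fibre of an orbit map $H\to S^n$. There are a cyclic topological
operad $P$ and operad maps $\D_n\leftarrow\widetilde\D\to P$, the first of which
is a weak equivalence. The second is a weak equivalence if $W$ is weakly
contractible, and a $k$-homology equivalence if $W$ is $k$-acyclic.
\end{prop}

\begin{proof}
Let $\Gamma$ be the group of pairs $(h,\omega)$, where $h\in H$ and $\omega$ is a
path in $G$ starting at $\rho(h)$. The endpoint homomorphism $q:\Gamma\to G$ is
a fibration. Regard $\iota$ as an element of $\Gamma$ using the constant path.
Let $P(r)\subset\Gamma^r$ consist of the tuples for which the discs
$q(\gamma_0)D=-D$, $q(\gamma_1)D,\dots,q(\gamma_r)D$ have disjoint interiors.
This condition is preserved by composition, by permutations and by left
translation, so $P$ is a cyclic suboperad.

Recording the last $r$ discs gives a map of spaces $P(r)\to\D_n(r)$. It is pulled
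back from the $r$-th power of the fibration $\Gamma\to G/L$, where $L$ is the
stabiliser of $D$. The space $G/L$ of round discs deformation retracts to the
space $S^n$ of hemispheres. Hence $P(r)\to\D_n(r)$ is a fibration with fibre
equivalent to $W^r$.

Let $\widetilde\D\subset P$ be the suboperad in which every $\gamma_i$ has the
form $(1,\omega_i)$ with $\omega_i$ a path in $\Aff$. The composite
$\widetilde\D\to P\to\D_n$ is an operad map, and in each arity it is a fibration
with contractible fibres. The claims follow by two-out-of-three.
\end{proof}

\begin{prop}\label{sphere}
If $n=2d-1\geq3$ and $d$ divides $p-1$, there is a triple $(H,\rho,\iota)$ as
above for which $W$ is $\Fp$-acyclic.
\end{prop}

\begin{proof}
Note that $p$ is odd. Choose a $p$-adic unit $w$ of order $d$. Let
$N\subset\mathrm U_d\subset\SO_{n+1}$ be the discrete group generated by $-I$,
the cyclic permutation matrix, and the matrices
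\[
\mathrm{diag}(\lambda,\lambda^{w},\dots,\lambda^{w^{d-1}}),
\]
where $\lambda$ runs over the roots of unity of $p$-power order. The last of
these form a normal subgroup of index $2d$, with mod $p$ cohomology $\Fp[u]$,
$|u|=2$. Taking invariants gives $H^*(BN;\Fp)=\Fp[u^d]$. The Euler class $e$ of
the representation is $\prod_i w^iu=\pm u^d$, so $H^*(BN;\Fp)=\Fp[e]$.

Since $H_1(BN;\Fp)=0$, the completion $BN\to BN^\wedge_p$ is a mod $p$ homology
equivalence with simply connected target \cite[VII.3.2]{BK}. Let $Y$ be the
homotopy pullback of
\[
BN^\wedge_p\longrightarrow(B\SO_{n+1})^\wedge_p\longleftarrow B\SO_{n+1}.
\]
The fibre of the right-hand map is simply connected, as
$\pi_2B\SO_{n+1}=\Z/2$. Its homotopy groups are uniquely $p$-divisible, so it is
$\Fp$-acyclic. Therefore $Y$ is simply connected, and $BN\to B\SO_{n+1}$ factors
through a mod $p$ homology equivalence $BN\to Y$. The total space $Z$ of the
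$S^n$-bundle over $Y$ is simply connected, and it is $\Fp$-acyclic by the Gysin
sequence. So $\Omega Z$ is $\Fp$-acyclic.

The maps $B\{\pm I\}\to Y\to B\SO_{n+1}$ can be realised by homomorphisms
$\{\pm I\}\to H\to\SO_{n+1}$ whose composite is the inclusion. To see this,
make the first map an inclusion of reduced simplicial sets and apply Kan's loop
group functor. Then push out along the weak equivalence from the loop group of
$B\{\pm I\}$ to $\{\pm I\}$, and realise. The pushout does not change the
homotopy type, because simplicial groups are left proper. There is now a fibre
sequence $H\to S^n\to Z$, so $W\simeq\Omega Z$.
\end{proof}

\begin{thm}\label{exists}
If $n$ is odd and $(n+1)/2$ divides $p-1$, then $\D_n$ is cyclic over every field
of characteristic $p$. The operad $\D_3$ is cyclic over every commutative ring.
\end{thm}

\begin{proof}
Singular chains take cyclic topological operads to cyclic dg operads. The first
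claim therefore follows from Propositions \ref{model} and \ref{sphere}. For the
second, let $H=\mathrm{SU}_2$ act on $S^3$ by left multiplication, with
$\iota=-1$. Then $W$ is contractible.
\end{proof}

We turn to the obstruction. From now on $k$ is a field of characteristic $p$,
and $O$ is a cyclic dg operad quasi-isomorphic to $C_*(\D_n;k)$. Extending
scalars, we may assume that $k$ is algebraically closed. For a finite set $S$
with $|S|\geq2$, let $M(S)$ be the complex of operations of $O$ whose inputs
and output together are labelled by $S$. A choice of output $s\in S$ identifies
$M(S)$ with $O(S\setminus s)$.

Replace $O(1)$ by the span of the identity, and each other $O(r)$ by its
connective cover $\tau_{\geq0}O(r)$. This gives a quasi-isomorphic cyclic
suboperad, which we again call $O$. Do the same to the other operads in the
zigzag. Each of them is now augmented over its zeroth homology, the commutative
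operad. The augmentation $M(S)\to k$ is invariant under all permutations of $S$.
For $|S|=2$ this is the unit axiom. For $|S|\geq3$ it holds because a character
of a symmetric group that kills one transposition is trivial.

The first step is the homological obstruction of Getzler and Kapranov, whose
short proof works in odd characteristic.

\begin{prop}\label{even}
If $p$ is odd then $n$ is odd.
\end{prop}

\begin{proof}
Suppose $n$ is even. The product $m\in H_0O(2)$ and the bracket
$b\in H_{n-1}O(2)$ span lines, and both are fixed by $\Sigma_2$. So both are
fixed by $\Sigma_3$. Gluing $b$ to $m$ gives classes
$e_{ij}=e_{ji}\in H_{n-1}M(\{0,1,2,3\})$, where $i,j$ label the free legs of $b$.
Take $0$ as the output. By \cite{Coh}, the classes $e_{12},e_{13},e_{23}$ form a
basis, and the Leibniz rule reads $e_{01}=e_{12}+e_{13}$. The transposition
$(02)$ turns this into $e_{12}=e_{01}+e_{13}$. Thus $2e_{13}=0$, a contradiction.
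\end{proof}

For a group structure $X$ on $S^n$, the complex $M(S)$ should be thought of as
chains on $\Conf_S(X)/X$. We next construct, from $O$ alone, the counterpart of
$X^A/X$, in which points are allowed to collide.

Let $\mathcal S$ be a small model of the category of finite sets with at least
two elements and surjections. For $f:S\to T$ in $\mathcal S$, put
$O(f)=\bigotimes_{t\in T}O(f^{-1}(t))$. There are gluing maps
$M(T)\otimes O(f)\to M(S)$ and $O(g)\otimes O(f)\to O(gf)$, and an augmentation
$O(f)\to k$. For a functor $Y$ from $\mathcal S$ to sets, let $\Br(Y)$ be the
total complex of the simplicial chain complex with $r$-simplices
\[
\bigoplus_{S_0\xleftarrow{f_1}\cdots\xleftarrow{f_r}S_r}\ \
\bigoplus_{y\in Y(S_r)}M(S_0)\otimes O(f_1)\otimes\cdots\otimes O(f_r).
\]
The last face applies the augmentation and pushes $y$ forward, and the other
faces glue. For a non-empty finite set $A$, define
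\[
F(A)=\Br(\Map(A,-)),\qquad F^s(A)=\Br(\Surj(A,-))\subset F(A).
\]
Then $F$ is a contravariant functor for all maps, and $F^s$ is one for
surjections.

The category of surjections from $A$ to objects of $\mathcal S$ is equivalent to
the poset of partitions of $A$ into at least two blocks. Replacing each
surjection by its partition and normalising gives a quasi-isomorphism
$F^s(A)\to K(A)$, natural in surjections, where
\begin{equation}\label{K}
K(A)=\bigoplus_{\pi_0,\dots,\pi_r}
M(\pi_0)\otimes O(\pi_1\to\pi_0)\otimes\cdots\otimes O(\pi_r\to\pi_{r-1})[r].
\end{equation}
Here each partition $\pi_i$ strictly refines $\pi_{i-1}$, and $\pi_0$ has at
least two blocks. The terms with $r=0$ form a subcomplex.

\begin{prop}\label{pointed}
For $a\in A$ there is an isomorphism
\[
H_*F(A)\cong H_*\big((S^n)^{A\setminus a};k\big).
\]
Under it, an inclusion of subsets containing $a$ induces the coordinate
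projection, and $F^s(A)\to F(A)$ induces the same map on homology as the
inclusion of the complement of the point $(\infty,\dots,\infty)$.
\end{prop}

\begin{proof}
\emph{Removing the cyclic structure.} The image of $a$ gives every $S_i$ a base
point $*$. So both complexes are bar constructions over pointed sets and pointed
surjections, with $Y=\Map_*(A,-)$ or $Y=\Surj_*(A,-)$. Take $*$ to be the output
of $M(S)$. For a pointed surjection $f$, use the cyclic structure to make the leg
$*$ the output of the factor $O(f^{-1}(*))$, its former output becoming an input.
Every face map is now made of ordinary operad compositions and the augmentation.
In this form the bar construction is defined for any operad augmented over the
commutative operad, and it preserves quasi-isomorphisms. We may therefore replace
$O$ by $C_*(\D_n;k)$. By the Eilenberg--Zilber theorem, we then have the chains
on the corresponding bar construction of spaces, which we denote by $\Br(Y)$ for
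the rest of this proof.

\emph{Passing to a poset.} For a pointed set $S$, let $U_S$ be the disjoint union
of a copy of $D$ for each $s\neq *$ and a copy of $S^n\setminus\mathrm{int}\,D$
for $*$. By an embedding of $U_S$ we mean a map given on each component by an
element of $\Aff$, such that the images of the components have disjoint
interiors. The morphism spaces in $\Br(Y)$ are the spaces $\Emb'(U_S,U_T)$ of
embeddings that are pointed and surjective on components. Also
$\D_n(S\setminus *)=\Emb(U_S,S^n)/\Aff$, compatibly with composition. As $\Aff$
is contractible, $\Br(Y)$ is the homotopy coend of $Y$ with
$S\mapsto\Emb(U_S,S^n)$.

Let $\Po$ be the set of unions $U\subset S^n$ of two or more disjoint closed round
discs, one of which contains $\infty$ in its interior. Order $\Po$ by the
inclusions that are surjective on components. Each $U\in\Po$ is canonically
identified with $U_{\pi_0U}$. Say that $U$ \emph{fits} a finite set $T$ if
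$T\subset\mathrm{int}\,U$ and $T$ meets every component of $U$. If $\infty\in T$
and $|T|\geq2$, the $U$ that fit $T$ form a cofiltered poset, as one sees by
taking small discs about the points of $T$.

We use the following form of the Seifert--van Kampen theorem
\cite[Theorem A.3.1]{Lur}. Let $X_U$ be an order-preserving family of open subsets
of a space $X$, indexed by a poset. If $\{U: x\in X_U\}$ is weakly contractible
for every $x\in X$, then $\hocolim X_U\to X$ is a weak equivalence.

Taking centres gives an equivalence from $\Emb(U_S,S^n)$ to
$\Conf_{S\setminus *}(\R^n)$. It also gives one from $\Emb'(U_S,U)$ to the open
set of configurations $x$ such that $U$ fits $x\cup\infty$. Hence
$\hocolim_{U\in\Po}\Emb'(U_S,U)\to\Emb(U_S,S^n)$ is a weak equivalence for every
$S$. The homotopy coend of $Y$ with the representable functor $\Emb'(-,U)$ is
$Y(\pi_0U)$. So, naturally in $Y$,
\[
\Br(Y)\simeq\hocolim_{U\in\Po}Y(\pi_0U).
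\]

\emph{The two colimits.} The set $\Map_*(A,\pi_0U)$ is equivalent to
$(\mathrm{int}\,U)^{A\setminus a}$. Its subset $\Surj_*(A,\pi_0U)$ corresponds to
the tuples $x$ such that $U$ fits $x\cup\infty$. The Seifert--van Kampen theorem
identifies the homotopy colimit of the latter spaces with
$(S^n)^{A\setminus a}\setminus\{(\infty,\dots,\infty)\}$.

To identify the homotopy colimit of the former spaces with
$(S^n)^{A\setminus a}$, we must show that
$\Po_x=\{U\in\Po: x\subset\mathrm{int}\,U\}$ is weakly contractible for each
tuple $x$. Let $\mathcal R$ be the space of finite subsets of $S^n$ that contain
$x\cup\infty$ and have at least two points, with the Hausdorff metric. For
$U\in\Po_x$, let $\mathcal R_U$ be the open subset of those sets that $U$ fits.
Then $\hocolim_{\Po_x}\mathcal R_U\simeq\mathcal R$, so it suffices to show that
$\mathcal R$ and every $\mathcal R_U$ are weakly contractible.

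Each of these spaces is non-empty and closed under union. Each is path connected,
since $T$ is joined to $T\cup T'$ by sending out new points from points of $T$.
Now argue as in \cite[3.4.1]{BD}. Fix a base point $T_0$, and let $\phi$ be the
endomorphism of a homotopy group induced by union with $T_0$. Since union is
commutative and idempotent, $\alpha=\phi(\alpha)^2$ for all $\alpha$. Since
$\phi\phi=\phi$, this gives $\phi(\alpha)=\phi(\alpha)^2$. So $\phi(\alpha)$ is
trivial, and hence so is $\alpha$.
\end{proof}

Let $E=\Z/p\times\Z/p$, acting on itself by translation. We work in the derived
category of complexes of $kE$-modules with finite-dimensional total homology. An
object is \emph{negligible} if it lies in the thick subcategory generated by the
objects induced from proper subgroups. The tensor product of a negligible object
with any object is negligible, by the projection formula. The next two
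propositions describe $K(E)$, up to negligible objects, in two different ways.

\begin{prop}\label{split}
The inclusion $\bigoplus_{C}M(E/C)\to K(E)$, where $C$ runs over the proper
subgroups of $E$, has negligible cone.
\end{prop}

\begin{proof}
Filter \eqref{K} by $r$. The chains of partitions that are not fixed by $E$
contribute complexes induced from proper subgroups. The partitions fixed by $E$
are the coset partitions $E/C$, and these account for the source of the map. The
only fixed chains with $r\geq1$ have $r=1$, with $\pi_0=E/C$ for a subgroup $C$
of order $p$, and with $\pi_1$ discrete. Such a chain contributes
$M(E/C)\otimes\bigotimes_{b\in E/C}O(b)$. The second factor is equivariantly
quasi-isomorphic to the chains on $\prod_b\Conf_b(\R^n)$. This space has the
homotopy type of a finite $E$-CW complex on which $C$ acts freely, so its chains
are negligible.
\end{proof}

\begin{prop}\label{trivial}
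There is a chain complex $V$ whose homology is $k$ in the degrees $j(n+1)$,
$0\leq j\leq p^2-2$, and zero otherwise, together with maps $K(A)\to V$ that have
the following properties.
\begin{enumerate}
\item They form a morphism to the constant functor $V$, in the derived category
of contravariant functors on $\mathcal S$.
\item The cone of $K(E)\to V$ is negligible, where $E$ acts trivially on $V$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F'=\tau_{\leq n(p^2-2)}F$ be the canonical truncation. By Proposition
\ref{pointed}, for each $a\in A$ we have
\begin{equation}\label{basis}
H_*F'(A)=\bigoplus_{I\subset A\setminus a,\ |I|\leq p^2-2}k[\,n|I|\,].
\end{equation}
Restriction to a subset $A'\ni a$ is the projection onto the summands with
$I\subset A'$. Deleting a point from a closed oriented connected manifold removes
its top homology and changes nothing else. Hence $F^s(E)\to F'(E)$ is a
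quasi-isomorphism.

For any finite set $A$, possibly empty, let $\widetilde F(A)$ be the total complex
of the simplicial chain complex $[q]\mapsto F'(A\sqcup[q])$, where
$[q]=\{0,\dots,q\}$. If $A$ is non-empty, any of its elements provides extra
degeneracies, so $\widetilde F(A)\to F'(A)$ is a quasi-isomorphism. Put
$V=\widetilde F(\emptyset)$. The morphism in (1) is the natural zigzag
\[
K(A)\xleftarrow{\ \simeq\ }F^s(A)\longrightarrow F'(A)
\xleftarrow{\ \simeq\ }\widetilde F(A)\longrightarrow V.
\]

To compute $H_*V$, apply \eqref{basis} to $[q]$ with base point $0$. The
normalised complex $\bigcap_{i\geq1}\ker d_i$ of $H_*F'([\bullet])$ is spanned in
simplicial degree $q$ by the summand $I=\{1,\dots,q\}$ if $q\leq p^2-2$, and is
zero otherwise. That summand has total degree $q(n+1)$. The spectral sequence of
the simplicial filtration therefore collapses, and $H_*V$ is as stated.

For (2) it remains to show that the cone of $\widetilde F(E)\to V$ is negligible.
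Fix $q$, and consider the cube $J\mapsto F'(J\sqcup[q])$ indexed by the subsets
$J\subset E$. Its homology is a sum of cubes, one for each $I$ in \eqref{basis}.
Since $|I|<|E|$, some element of $E$ is not in $I$, and the cube belonging to $I$
is constant in that direction. So the total complex of the cube is acyclic. The
same then holds for $J\mapsto\widetilde F(J)$. It also holds for the constant cube
$V$, and hence for the $E$-equivariant cube
\[
J\mapsto\mathrm{cone}\big(\widetilde F(J)\to V\big).
\]
Filter its total complex by $|J|$. The layer $J=\emptyset$ is acyclic. The layers
with $0<|J|<p^2$ are sums of complexes induced from the stabilisers of such $J$,
which are proper subgroups. So the layer $J=E$ is negligible. This layer is the
cone in question, up to a shift and a sign character, and characters of $E$ are
trivial in characteristic $p$.
\end{proof}

\begin{thm}\label{main}
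If $n\geq2$ and $\D_n$ is cyclic over a field of characteristic $p>0$, then $n$ is
odd and the largest divisor of $(n+1)/2$ prime to $p$ divides $p-1$.
\end{thm}

\begin{proof}
When $p$ is odd, $n$ is odd by Proposition \ref{even}, and we put $m=(n+1)/2$.
When $p=2$ we put $m=n+1$. It suffices to prove that every $m$-th root of unity
in the algebraically closed field $k$ lies in $\Fp$. For odd $p$ this is the
assertion. For $p=2$ it says that $n+1$ is a power of $2$, which is again the
assertion. Suppose then that $z^m=1$ and $z\notin\Fp$.

Let $g_1,g_2$ be the standard generators of $E$, and let $R=k[t]/(t^p)$. Define an
algebra map
\[
\alpha:R\to kE,\qquad t\mapsto(g_1-1)+z(g_2-1).
\]
Let $g$ generate a subgroup $C$ of order $p$. As $z\notin\Fp$, the elements
$\alpha(t)$ and $g-1$ are linearly independent modulo the square of the
augmentation ideal. Hence $kE\cong R\otimes kC$. It follows that $\alpha^*$ takes
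objects induced from proper subgroups to perfect complexes of $R$-modules. So the
Tate cohomology $\TE^i_R(\alpha^*X,k)$ vanishes whenever $X$ is negligible.
Propositions \ref{split} and \ref{trivial} now give isomorphisms
\begin{equation}\label{iso}
\TE^i_R(V,k)\xrightarrow{\ \cong\ }
\bigoplus_{C\neq E}\TE^i_R\big(\alpha^*M(E/C),k\big).
\end{equation}

Identify $k[\Z/p]$ with $R$, so that $1+t$ is the generator. Write $M_p=M(\Z/p)$,
and let $\mu:M_p\to K(\Z/p)\to V$ be the map in the derived category of $R$
provided by Proposition \ref{trivial}. A surjective homomorphism
$\chi:E\to\Z/p$ identifies $M(E/\ker\chi)$ with $\chi^*M_p$. By naturality, the
map from this summand to $V$ is $\chi^*\mu$.

Apply this to the coordinate projections $\chi_1$ and $\chi_2$. The composite
$\chi_1\alpha$ is the identity of $R$, and $\chi_2\alpha$ is the automorphism
$\theta$ with $\theta(t)=zt$. Projecting \eqref{iso} to these two summands shows
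that
\begin{equation}\label{onto}
\big(\mu^*,(\theta^*\mu)^*\big):\TE^i_R(V,k)\longrightarrow
\TE^i_R(M_p,k)\oplus\TE^i_R(\theta^*M_p,k)
\end{equation}
is surjective.

Restriction along $\theta$ is an autoequivalence that fixes $k$ and $V$. So it
acts on $\TE^i_R(V,k)$, and it carries the kernel of $\mu^*$ to the kernel of
$(\theta^*\mu)^*$. Since $V$ has the trivial action, Proposition \ref{trivial}
gives a decomposition preserved by $\theta$,
\[
\TE^i_R(V,k)=\bigoplus_{j=0}^{p^2-2}\TE^{\,i-j(n+1)}_R(k,k).
\]
The complete resolution of $k$ has differentials alternately $t$ and $t^{p-1}$.
From it one reads off that $\theta$ acts on $\TE^{2l}_R(k,k)$ by $z^{pl}$, and on
$\TE^{2l+1}_R(k,k)$ by $z^{pl+1}$. A shift of degree by $n+1$ therefore
multiplies this scalar by $z^{pm}$ if $p$ is odd, and by $z^m$ if $p=2$. In both
cases the factor is $1$. Thus $\theta$ acts on $\TE^i_R(V,k)$ by a single scalar,
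and the two components of \eqref{onto} have the same kernel.

A map to a direct sum whose two components have the same kernel can be
surjective only if both summands vanish. So $\TE^i_R(M_p,k)=0$ for all $i$. This
means that $M_p$ is a perfect complex of $R$-modules, so its Euler characteristic
is divisible by $p$. But $M_p$ has the homology of $\Conf_{p-1}(\R^n)$. Its Euler
characteristic is $1$ if $p=2$, and is $(p-1)!$ if $n$ is odd. This is a
contradiction.
\end{proof}

\begin{cor}
For $n\geq2$ the following are equivalent.
\begin{enumerate}
\item $n=3$.
\item $C_*(\D_n;\Z)$ is joined to a cyclic dg operad by a zigzag of
quasi-isomorphisms between operads of torsion-free complexes.
\item $\D_n$ is cyclic over $\Fp$ for all but finitely many primes $p$.
\end{enumerate}
\end{cor}

\begin{proof}
The construction in Theorem \ref{exists} gives (1)$\Rightarrow$(2), and reduction
mod $p$ gives (2)$\Rightarrow$(3). If (3) holds, Theorem \ref{main} shows that $n$
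is odd and that almost all primes are congruent to $1$ modulo $d=(n+1)/2$. By
Dirichlet's theorem, $d\leq2$.
\end{proof}

A topological cyclic model would give (2), so there is none unless $n$ is $1$ or
$3$. For odd $n$ the obstruction cannot be seen in homology. Indeed
$H_*(\D_n;k)$ is obtained from $H_*(\D_3;k)$ by an even regrading, and so is
cyclic over every field. Theorem \ref{main} also applies if an operation of arity
zero is included, since a cyclic structure restricts to the positive arities.

The cases left open are those in which $p$ divides $d$ and the part of $d$ prime
to $p$ divides $p-1$, apart from $n=3$, $p=2$. The first two are $\D_5$ in
characteristic $3$ and $\D_7$ in characteristic $2$. The proof of Theorem
\ref{main} cannot reach them, because a field of characteristic $p$ contains no
non-trivial $p$-th root of unity.

\end{document}
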